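\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S^3}}
\newcommand{\ext}{{\R^4\backslash\K}}
\newcommand{\rad}{{\mathcal R}}
\newcommand{\tq}{\tilde q}
\newcommand{\tp}{\tilde p}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1:} }

\begin{document}

\title[The sharp lifespan of quasilinear wave equations]
{The sharp lifespan constant for 4-dimensional quasilinear wave equations
in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasilinear wave equations with data of size $\epsilon$ outside a
compact obstacle in $\R^4$, where the quadratic terms may involve the
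undifferentiated solution. Assuming local energy decay with a loss of
derivatives, Helms and Metcalfe bounded the lifespan $T_\epsilon$ below by
$\exp(c/\epsilon)$. Zha and Zhou obtained $\exp(c/\epsilon^2)$ for star-shaped
obstacles. Assuming only local energy decay with loss, we prove
$\liminf\epsilon^2\log T_\epsilon\ge\tau_*$, where $\tau_*>0$ is the blow-up time
of an explicit nonlocal equation on $\Sp$ whose initial value is computed from
the linear radiation field. For a class of nonlinearities containing $u^2$, we
prove that $\epsilon^2\log T_\epsilon\to\tau_*$ for all nontrivial data. This
appears to be new even without an obstacle. When there is no $u^2$ term, we
obtain global existence.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we show that solutions of quadratic quasilinear wave equations
in 4-dimensional exterior domains, with data of size $\epsilon$, exist for a time
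$\exp((\tau_*-o(1))/\epsilon^2)$. We identify the constant $\tau_*$ and show that
it cannot be improved. The obstacle need not be star-shaped, and our hypothesis
on it allows the loss of derivatives that trapped rays force.

Let us describe the problem. Let $\K\subset\{|x|<1\}$ be the closure of an open
subset of $\R^4$ with smooth boundary. It may be disconnected or empty. We consider
\begin{equation}\label{main}
\begin{cases}
\Box u=Q(u,u',u''),\quad (t,x)\in\R_+\times\ext,\\
u|_{\partial\K}=0,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g,
\end{cases}
\end{equation}
where $\Box=\partial_t^2-\Delta$ and $u'=(\partial_tu,\nabla_xu)$. The nonlinearity is
$Q=A(u,u')+B^{\alpha\beta}(u,u')\partial_\alpha\partial_\beta u$, with $A$ and
$B^{\alpha\beta}=B^{\beta\alpha}$ smooth and vanishing at the origin to second and
first order respectively. We denote its quadratic part by
\[
Q_2=au^2+a^\alpha u\partial_\alpha u+a^{\alpha\beta}\partial_\alpha u\partial_\beta u
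+b^{\alpha\beta}u\partial_\alpha\partial_\beta u
+b^{\alpha\beta\gamma}\partial_\gamma u\partial_\alpha\partial_\beta u .
\]
Fix $R\ge1$. The data are smooth, vanish for $|x|>R$, satisfy the compatibility
conditions to infinite order (see \cite{KSS2}), and obey
\begin{equation}\label{data}
\|f\|_{H^N}+\|g\|_{H^{N-1}}\le\epsilon .
\end{equation}
The lifespan $T_\epsilon$ is the supremum of the $T$ for which \eqref{main} has a
smooth solution on $[0,T]$.

The geometry enters through one hypothesis. We assume that for some $D\ge0$, smooth
solutions of $\Box v=0$, $v|_{\partial\K}=0$ with data supported in $\{|x|<10\}$ satisfy
\begin{equation}\label{led}
\|v'(t,\cdot)\|_{L^2(|x|<10)}\lesssim(1+t)^{-3/2}\sum_{|\mu|\le D}\|\partial^\mu v'(0,\cdot)\|_2 .
\end{equation}
This is the hypothesis of \cite{HM}, with $3/2$ in place of the exponent $2+\sigma$
required there.

To define $\tau_*$, consider data $(f_\epsilon,g_\epsilon)$ as above with
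\begin{equation}\label{family}
\epsilon^{-1}(f_\epsilon,g_\epsilon)\to(f_0,g_0)\quad\text{in }H^1\times L^2\text{ as }\epsilon\to0 .
\end{equation}
The basic example is $(\epsilon f_0,\epsilon g_0)$ with $f_0,g_0\in C_0^\infty(\ext)$.
Let $u_{\rm lin}$ solve the linear Dirichlet problem with data $(f_0,g_0)$. We shall
see that the radiation field
$\rad(q,\omega)=\lim_{r\to\infty}r^{3/2}u_{\rm lin}(q+r,r\omega)$ exists. With
$\hat\omega=(1,-\omega)$, set
\begin{equation}\label{m0}
m_0(\omega)=a\int\rad^2\,dq
+(a^{\alpha\beta}-b^{\alpha\beta})\hat\omega_\alpha\hat\omega_\beta\int(\partial_q\rad)^2\,dq .
\end{equation}
Let $\Lambda=\sqrt{1-\Delta_\Sp}$, which has eigenvalues $\nu=1,2,\dots$. Its inverse
has the kernel $(2\pi^2)^{-1}|\omega-\omega'|^{-2}$. Thus
\begin{equation}\label{reduced}
\Lambda\partial_\tau\phi=\frac a2\,\phi^2,\qquad \Lambda\phi(0,\cdot)=m_0
\end{equation}
is an ordinary differential equation in $C(\Sp)$. We let $\tau_*\in(0,\infty]$ be its
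maximal forward time of existence.

Our main theorem is the following.

\begin{theorem}\label{thm1}
Let $\K$ satisfy \eqref{led}, and let $Q$ and $R$ be as above. There is an $N$,
depending only on $D$, for which the following hold.
\begin{enumerate}
\item[(i)] There are $c,\epsilon_0>0$ so that \eqref{data} with $\epsilon\le\epsilon_0$
implies $T_\epsilon\ge\exp(c/\epsilon^2)$. If $a=0$, then $T_\epsilon=\infty$.
\item[(ii)] If the data also satisfy \eqref{family}, then
$\displaystyle\liminf_{\epsilon\to0}\epsilon^2\log T_\epsilon\ge\tau_*$.
\end{enumerate}
\end{theorem}

The constant is attained for every such obstacle, with no sign or symmetry condition
on the data.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}(ii), suppose that $(f_0,g_0)\ne(0,0)$ and that
$Q\ge c_0u^2$ for some $c_0>0$ and all values of the arguments. Then
\[
\lim_{\epsilon\to0}\epsilon^2\log T_\epsilon=\tau_*<\infty .
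\]
If $Q=u^2$, $\K$ is empty or a ball centered at the origin, and $f_0,g_0$ are radial, then
\begin{equation}\label{radial}
\tau_*=\frac{8\pi^2}{\|f_0\|_2^2+\|(-\Delta_{\rm Dir})^{-1/2}g_0\|_2^2}.
\end{equation}
\end{theorem}

For general $Q$ we claim only the lower bound. An upper bound requires some hypothesis
away from the origin: $\sin^2u$ has the same $\tau_*$ as $u^2$, but energy estimates
show that smooth solutions of $\Box u=\sin^2u$ are global.

Without an obstacle, H\"ormander \cite{H} proved $T_\epsilon\ge\exp(c/\epsilon)$, and
global existence when $a=0$. Li and Zhou \cite{LZ} improved the bound to
$\exp(c/\epsilon^2)$; see also \cite{LS}. An upper bound $\exp(C/\epsilon^2)$ for
$Q=u^2$, under sign conditions on the data, is due to Takamura and Wakasa \cite{TW}
and Zhou and Han \cite{ZH}. For star-shaped obstacles, H\"ormander's two results were
obtained in \cite{DMSZ} and \cite{MS5}, and Zha and Zhou \cite{ZZ} reached
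$\exp(c/\epsilon^2)$. Sobajima and Wakasa \cite{SW} proved the upper bound
$\exp(C/\epsilon^2)$ for $Q=u^2$ outside a ball, under an integral sign condition on $g$.
Assuming local energy decay alone, the best bound known to us is the
$\exp(c/\epsilon)$ of Helms and Metcalfe \cite{HM}. Theorem \ref{thm1}(i) improves that
bound and removes the star-shapedness from \cite{ZZ} and from the 4-dimensional theorem
of \cite{MS5}.

The results just listed do not identify the constant in the exponent, and we are not
aware of an earlier version of Theorem \ref{thm1}(ii) or Theorem \ref{thm2}, even for
$\K=\emptyset$. Their models are the lower bounds of John \cite{J2} and H\"ormander
\cite{H2} in terms of the radiation field, and Lindblad's lifespan asymptotics
\cite{L1} for $\Box u=u^2$ in three dimensions. For related results in exterior domains
in three and two dimensions, see \cite{KK} and \cite{DHY}.

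The mechanism differs from that of \cite{J2,H2}, where the radiation field evolves in
$\log t$ along each outgoing ray. Here the quadratic terms produce a tail inside the cone,
\[
u\approx\epsilon^2r^{-3/2}(2q)^{-1/2}\phi(\epsilon^2\log q,\omega),\qquad 1\ll q=t-r\ll r .
\]
The square of this tail feeds the tail at larger $q$ and in all directions, which
leads to \eqref{reduced}. The main new ingredients are a weighted estimate that loses
no derivatives and is of Volterra type in $q$ (Lemma \ref{volterra}), and the limiting
form of its kernel (Lemma \ref{limit}). The derivatives lost in \eqref{led} are
recovered by interpolation, at a cost that only affects terms with decay to spare.
The scaling vector field is not used. Weighted pointwise estimates of this general
kind go back to John \cite{J1}, and were used for radial solutions in higher dimensions
in \cite{LS}. The cutoff arguments and the hierarchy of energies follow
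\cite{KSS2,MS3,HM}. For Theorem \ref{thm2}, we use the test function method of
\cite{ZH,ISW} in a Lorentz frame adapted to the blow-up of $\phi$.

Section 2 contains the $L^2$ estimates and Section 3 the pointwise estimates.
Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5.

\section{$L^2$ estimates}

From now on we translate time so that the data are posed at $t_0=R+10$. We write
$x=r\omega$, $q=t-r$ and $p=t+r$. By finite propagation speed, $u$ vanishes for $q<10$.
All functions to which we apply weighted estimates vanish for $q<1$. On $q\ge1$ we set
\[
W=(\bar rp)^{-3/4}q^{-1/2},\qquad V=\bar r^{-3/2}q^{-11/8},\qquad \bar r=\max(r,1).
\]
There $p\approx t$, and
\begin{equation}\label{weights}
t^{-2}\lesssim W\lesssim t^{-5/4},\quad \min(r,q)W\lesssim t^{-1},\quad
\|W^2\|_{L^2_x}\lesssim t^{-3/2},\quad V\lesssim q^{-1/8}W .
\end{equation}
Let $Z=\{\partial_\alpha,\ \Omega_{ij}=x_i\partial_j-x_j\partial_i\}$ and
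$|v|_k=\sum_{|\mu|\le k}|Z^\mu v|$. Fix smooth radial cutoffs $0\le\chi_j\le1$ that vanish
for $r\le j$ and equal $1$ for $r\ge j+1$. We denote by $S$ and $S_\K$ the forward
solution operators for $\Box$ on $\R^4$ and on $\ext$ with Dirichlet conditions. Both
preserve the property of vanishing for $q<1$.

\subsection{Energy estimates on $\R\times\ext$}
We use three standard facts; see \cite[Theorems 9.4, 9.5]{KSS2}, \cite{MS3} and
\cite[Sections 2, 4]{HM}.

First, for $N\ge9$ and $\epsilon$ small there is a unique smooth solution on
$[t_0,t_0+2]$, and
\begin{equation}\label{local}
\sum_{|\mu|\le N}\|\partial^\mu u(t,\cdot)\|_2\lesssim\epsilon,\qquad t_0\le t\le t_0+2 .
\end{equation}
By finite propagation speed, only norms over balls of a fixed radius matter for local
existence. Hence the solution continues as long as
$\|u\|_\infty+\sum_{|\mu|\le N-1}\|\partial^\mu u'\|_2$ remains small.

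Second, let $\Box_\gamma=\Box+\gamma^{\alpha\beta}\partial_\alpha\partial_\beta$ with
$\gamma$ small and symmetric, and let $v$ vanish on $\partial\K$ and for large $|x|$.
Then the associated energy $E[v]\approx\|v'\|_2^2$ satisfies
\begin{equation}\label{energy}
\partial_tE[v]^{1/2}\lesssim\|\Box_\gamma v\|_2+\|\gamma'\|_\infty E[v]^{1/2}.
\end{equation}
Third, for such $v$, elliptic regularity gives
\begin{equation}\label{elliptic}
\sum_{|\mu|\le k}\|\partial^\mu v'\|_2\lesssim\sum_{j\le k}\|\partial_t^jv'\|_2
+\sum_{|\mu|\le k-1}\|\partial^\mu\Box v\|_2 .
\end{equation}

The next proposition does not use \eqref{led}. We set $N_0=\lfloor N/2\rfloor+3$.

\begin{prop}\label{top}
Fix $L$, and let $N$ be large in terms of $L$. Suppose that $u$ is a smooth solution on
$[t_0,T]$ with
\begin{equation}\label{boot}
|u|_{N_0}\le M\epsilon W .
\end{equation}
If $\epsilon$ is small in terms of $M$, then, with constants independent of $T$,
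\begin{equation}\label{topbd}
\sum_{|\mu|\le N-1}\|\partial^\mu u'(t,\cdot)\|_2\lesssim\epsilon,\qquad
|u|_{N_0+L}\lesssim\epsilon t^{1/48}W .
\end{equation}
\end{prop}

\begin{proof}
Take $\gamma=-B(u,u')$, so that $|\gamma|+|\gamma'|\lesssim\epsilon t^{-5/4}$. For
$|\mu|\le N-1$, the chain rule writes $\Box_\gamma Z^\mu u$ as a sum of products of a
bounded function and at least two derivatives of $u$, possibly of order zero. All factors
but the highest have order at most $N_0$. The highest is $Z^\nu u$ or $(Z^\nu u)'$ with
$|\nu|\le N-1$, and it contains no rotation if $Z^\mu$ contains none.

Let $\mathcal E_1$ be the first sum in \eqref{topbd}. When there are no rotations, either
the highest factor is bounded in $L^2$ by $\mathcal E_1$, or the product is
$O(u^2)=O(\epsilon^2W^2)$. So \eqref{weights} gives
\[
\sum_{j\le N-1}\|\Box_\gamma\partial_t^ju\|_2+\sum_{|\mu|\le N-2}\|\partial^\mu\Box u\|_2
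\lesssim\epsilon t^{-5/4}(\mathcal E_1+\epsilon).
\]
Now \eqref{energy}, \eqref{elliptic} and Gronwall's inequality yield
$\mathcal E_1\lesssim\epsilon$.

Next let $h_\mu=\chi_1Z^\mu u$ and $\mathcal E_2=\sum_{|\mu|\le N-1}E[h_\mu]^{1/2}$. Terms in
which $\chi_1$ is differentiated are supported in $r\le2$, and are $O(\epsilon)$ in $L^2$
by the bound for $\mathcal E_1$ and \eqref{boot}. Hence
\[
\|\Box_\gamma h_\mu\|_2\lesssim\epsilon
+\epsilon\sum_{|\nu|\le N-1}\bigl(\|Wh_\nu\|_2+\|Wh_\nu'\|_2\bigr).
\]
For $h$ supported in $q\ge1$, integration by parts in $r$ gives the Hardy inequalities
$\|h/r\|_2+\|h/q\|_2\lesssim\|\nabla h\|_2$ (the second is from \cite{L2}). By
\eqref{weights}, $\|Wh_\nu\|_2\lesssim t^{-1}\mathcal E_2$. Thus
$\partial_t\mathcal E_2\le C\epsilon t^{-1}\mathcal E_2+C\epsilon$, and
$\mathcal E_2\lesssim\epsilon t$. It follows that $\|h_\mu\|_2\lesssim\epsilon t^2$, and by
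Sobolev embedding $|u|_{N-4}\lesssim\epsilon t^2$.

Finally we interpolate. By \eqref{local} we may take $t\ge t_0+1$. Consider the cells
$[t-1,t]\times\{\rho\le r\le\rho+1\}$ with $\rho\ge1$, and
$[t-1,t]\times(\{r\le2\}\backslash\K)$. On a cell of the first kind, $\sup|u|_k$ is
equivalent, uniformly in $t$ and $\rho$, to the $C^k$ norm on $[0,1]^2\times\Sp$. On the
last cell it is equivalent to the usual $C^k$ norm. Moreover $W$ is essentially constant on
each cell that meets the support of $u$. The interpolation inequality for $C^k$ norms,
with $\theta=L/(N-4-N_0)$, gives
\[
|u|_{N_0+L}\lesssim\epsilon W^{1-\theta}t^{2\theta}\lesssim\epsilon t^{4\theta}W .
\]
For large $N$ we have $4\theta\le1/48$.
\end{proof}

\subsection{Local decay on $\R\times\ext$}
The following lemma is our only use of \eqref{led}.

\begin{lemma}\label{localdecay}
Let $1<\gamma\le3/2$, and let $G$ be smooth and supported in $\{r\le3,\ q\ge1\}$, with
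$|G|_{k+D+8}\le t^{-\gamma}$. Then $|S_\K G|_k\lesssim t^{-\gamma}$ for $r\le5$.
\end{lemma}

\begin{proof}
Use a partition of unity to write $G=\sum G_j$, with $G_j$ supported in $|t-j|<1$, and let
$v_j=S_\K G_j$. Each $v_j$ is smooth, since $G_j$ vanishes at early times. For $t\le j+1$,
$v_j$ is supported in $r\le5$, and \eqref{energy} and \eqref{elliptic} bound
$\sum_{|\mu|\le k+D+8}\|\partial^\mu v_j'\|_2$ by $Cj^{-\gamma}$. For $t\ge j+1$, apply
\eqref{led} to $\partial_t^iv_j$, $i\le k+4$. Poincar\'e's inequality, local elliptic
regularity and Sobolev embedding then give
$|v_j|_k\lesssim(1+|t-j|)^{-3/2}j^{-\gamma}$ for $r\le5$. If $\K=\emptyset$, this bound
follows instead from the $O(t^{-3})$ decay of the fundamental solution on bounded sets.
Summing over $j$ completes the proof.
\end{proof}

\section{Pointwise estimates}

\subsection{Estimates on $\R\times\R^4$}
In this subsection $\|\cdot\|$ denotes the norm of $H^k(\Sp)$ in the variable $\omega$, for
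any fixed $k\ge0$, and also the corresponding operator norm. If $\Box v=F$, then
\[
\bigl(\partial_t^2-\partial_r^2-r^{-1}\partial_r+r^{-2}\Lambda^2\bigr)(rv)=rF .
\]
On the eigenspace $\Lambda=\nu$, this is the wave equation on $\R^2$ for the angular mode
$e^{i\nu\theta}$. Poisson's formula in two dimensions therefore gives the following
representation, a special case of the formulas of \cite{CT}. Let $(s,\rho)$ be the time and
radius of the source, and let $\tq=s-\rho$, $\tp=s+\rho$. Then
\begin{equation}\label{rep}
r^{3/2}SF(t,r\,\cdot)=\frac12\int_1^q\int_{\tq}^pE(z)\,\rho^{3/2}F(s,\rho\,\cdot)\,d\tp\,d\tq,
\end{equation}
where
\[
E(z)=\frac1{2\sqrt2\,\pi}\int_{-\pi}^\pi\frac{\cos(\theta\Lambda)\,d\theta}{(z-1+\cos\theta)_+^{1/2}},
\qquad
z=\frac{(q-\tq)(p-\tp)}{2r\rho}=2+\frac{(q-\tp)(p-\tq)}{2r\rho}.
\]
We use \eqref{rep} as the definition of $SF$ for nonsmooth $F$. We have
\begin{equation}\label{kernel}
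\|E(z)\|\lesssim E_0(|z-2|),\qquad E_0(y)=(1+y)^{-3/2}\log(2+1/y).
\end{equation}
For $z\le3$ this follows from $\|\cos(\theta\Lambda)\|\le1$. For $z\ge3$, first subtract the
constant $(z-1)^{-1/2}$ from the scalar factor, which is allowed because
$\int_{-\pi}^\pi\cos(\theta\Lambda)\,d\theta=0$. Note that $E_0$ is decreasing.

\begin{lemma}\label{volterra}
Let $|\delta|\le1/4$, and suppose that $r^{3/2}\|F\|\le p^{-3/2+\delta}\kappa(q)$. Then
\[
\|SF\|\lesssim r^{-1/2}p^{-1}q^{-1/2+\delta}\int_1^q\kappa(\tq)\,d\tq .
\]
\end{lemma}

For $r\ge1$ we have $r^{3/2}W^2=p^{-3/2}q^{-1}$ and $r^{-1/2}p^{-1}q^{-1/2}\le W$. This is
how the lemma will usually be applied.

\begin{proof}
Since $(p-\tq)/(\tp-\tq)\ge p/\tp$, we have $|z-2|\ge|\zeta|$, where
$\zeta=p(q-\tp)/(r\tp)$ does not depend on $\tq$. Here $\tp=q(1+\zeta r/p)^{-1}$, and
$\zeta>-2$ when $0<\tp<p$. Thus
\begin{equation}\label{inner}
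\int_{\tq}^p\|E(z)\|\,\tp^{-3/2+\delta}\,d\tp\lesssim
\frac rp\,q^{-1/2+\delta}\int_{-2}^\infty E_0(|\zeta|)\Bigl(1+\frac{\zeta r}p\Bigr)^{-1/2-\delta}d\zeta .
\end{equation}
As $r/p\le1/2$, we have $1+\zeta r/p\ge\min(1,1+\zeta/2)$, so the last integral is bounded.
Now use \eqref{rep}.
\end{proof}

\begin{lemma}\label{compact}
Let $1<\gamma\le3/2$. If $F$ is supported in $r\le R_1$ and $\|F\|\le t^{-\gamma}$, then
$\|SF\|\lesssim r^{-3/2}q^{-\gamma}$, with a constant depending on $R_1$.
\end{lemma}

\begin{proof}
Since $p-\tq\ge2r$, we have $|z-2|\ge|q-\tp|/R_1$ on the support of $F$. Integrating first
in $\tq$, over an interval of length at most $2R_1$, gives
$r^{3/2}\|SF\|\lesssim\int_1^\infty E_0(|q-\tp|/R_1)\,\tp^{-\gamma}\,d\tp\lesssim q^{-\gamma}$.
\end{proof}

For $b=b(q,\omega)$ supported in $q\ge1$, put $F_b=(rp/2)^{-3/2}b$. The next lemma explains
the operator in \eqref{reduced}.

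\begin{lemma}\label{limit}
We have $r^{3/2}SF_b=\int_1^qJ(p,q,\tq)\,b(\tq,\cdot)\,d\tq$, where $\|J\|\lesssim q^{-1/2}$ and
\[
q^{1/2}J\to2^{-1/2}\Lambda^{-1}\quad\text{in operator norm as }(q/p,\ \tq/q)\to(0,0).
\]
\end{lemma}

\begin{proof}
By \eqref{rep}, $J=\sqrt2\int_{\tq}^pE(z)\,\tp^{-3/2}\,d\tp$, and \eqref{inner} gives the bound.
Let $d=q-\tq$ and $P=p-\tq$. Then $\tp-\tq=2\rho=dP/(d+zr)$. Using $z$ as the variable of
integration,
\[
q^{1/2}J=\int_0^\infty E(z)\Bigl(\frac{2\rho}{\tp}\Bigr)^{3/2}
\Bigl(\frac{2qr^2}{dP(d+zr)}\Bigr)^{1/2}dz .
\]
The scalar factor is at most $(q/d)^{1/2}z^{-1/2}$, and it tends to $z^{-1/2}$ for each $z$.
By \eqref{kernel} and dominated convergence, $q^{1/2}J\to\int_0^\infty E(z)z^{-1/2}\,dz$.
For $0<y\le2$ and $X\to\infty$,
\[
\int_y^X\frac{dz}{\sqrt{z(z-y)}}=\log(4X)-\log y+O(1/X).
\]
Take $y=1-\cos\theta$ and use $\log(2-2\cos\theta)=-2\sum_{j\ge1}j^{-1}\cos j\theta$. On the
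eigenspace $\Lambda=\nu$, the limit is
\[
-\frac1{2\sqrt2\,\pi}\int_{-\pi}^\pi\cos(\nu\theta)\log(1-\cos\theta)\,d\theta=\frac1{\sqrt2\,\nu}.\qedhere
\]
\end{proof}

\subsection{Estimates on $\R\times\ext$}
The next proposition loses derivatives. It shows, however, that both the gradient of the
solution and the effect of the obstacle are bounded by the better weight $V$.

\begin{prop}\label{exterior}
There is an $L_0$, depending only on $D$, with the following property. Let $F$ be smooth for
$t\le T$ and vanish for $q<1$, with $|F|_{k+L_0}\le t^{1/24}W^2$. Then $v=S_\K F$ satisfies
\begin{equation}\label{ext1}
|v|_k\lesssim q^{1/12}W,\qquad |v'|_k+|v-\chi_1S(\chi_2F)|_k\lesssim V .
\end{equation}
Moreover $|v|_k\lesssim V$ for $r\le3$, and everywhere if $F$ is supported in a fixed compact set.
\end{prop}

\begin{proof}
Each step below loses a number of derivatives that depends only on $D$. We let $j$ denote an
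order, decreasing from step to step, that remains at least $k+2$.

Let $v_0=S(\chi_2F)$. The fields $Z$ commute with $S$. Lemma \ref{volterra} with $\delta=1/24$
and $\kappa=1/q$, followed by Sobolev embedding on $\Sp$, gives
\begin{equation}\label{v0}
|v_0|_j\lesssim r^{-1/2}p^{-1}q^{-5/12}.
\end{equation}
Write $v=\chi_1v_0+v_1$. Then $v_1=S_\K G$, where $G=(1-\chi_2)F-[\Box,\chi_1]v_0$ is supported
in $r\le3$ and $|G|_j\lesssim t^{-17/12}$. By Lemma \ref{localdecay},
$|v_1|_j\lesssim t^{-17/12}$ for $r\le5$. Since $\chi_3v_1=S([\Box,\chi_3]v_1)$, Lemma
\ref{compact} then gives
\[
|v_1|_j\lesssim\bar r^{-3/2}q^{-17/12}\le V
\]
everywhere. If $F$ has compact support, Lemma \ref{compact} applies to $v_0$ as well. This
proves everything except the bound for $v_0'$ in $r\ge1$.

For $|\mu|\le k$, the function $U=r^{3/2}Z^\mu v_0$ satisfies
\begin{equation}\label{transport}
(\partial_t^2-\partial_r^2)U=r^{-2}(\Delta_\Sp-\tfrac34)U+r^{3/2}Z^\mu\Box v_0 .
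\end{equation}
The right side is $O(r^{-1}p^{-1}q^{-5/12}+p^{-35/24}q^{-1})$. Integrating along the outgoing
ray from $r=1$, where \eqref{v0} applies, gives
$|(\partial_t-\partial_r)U|\lesssim q^{-17/12}\log(2+q)$. Integrating along the incoming ray
from $q=1$, where $U$ vanishes, gives $|(\partial_t+\partial_r)U|\lesssim p^{-17/12}\log p$.
The remaining terms in $(Z^\mu v_0)'$ are $O(r^{-1}|v_0|_{k+1})$. By \eqref{v0}, and since
$17/12>11/8$, we conclude that $|v_0'|_k\lesssim V$.
\end{proof}

\begin{lemma}\label{radiation}
Let $H$ be smooth and supported in a fixed compact subset of $\{q\ge10\}$, with
$|H|_{k+L_0+5}\lesssim1$, and let $u_1=S_\K H$. Then
$\rad_1(q,\omega)=\lim_{r\to\infty}r^{3/2}u_1(q+r,r\omega)$ exists. For $|\mu|\le k$,
$|\nu|\le2$ and $r\ge1$,
\begin{equation}\label{rad1}
|\Omega^\mu\partial_q^{|\nu|}\rad_1|\lesssim q^{-11/8},\qquad
\bigl|\Omega^\mu\bigl(r^{3/2}\partial^\nu u_1-\hat\omega^\nu\partial_q^{|\nu|}\rad_1\bigr)\bigr|\lesssim r^{-1}.
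\end{equation}
If $b_0=Q_2(\rad_1,\hat\omega\,\partial_q\rad_1,\hat\omega\otimes\hat\omega\,\partial_q^2\rad_1)$,
then in $H^k(\Sp)$, for $r\ge1$,
\begin{equation}\label{rad2}
\|b_0\|\lesssim q^{-11/4},\qquad
\bigl\|S\bigl(\chi_2Q_2(u_1,u_1',u_1'')\bigr)-SF_{b_0}\bigr\|\lesssim q^{-1/8}W .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{exterior}, $|u_1|_{k+5}\lesssim V$. For $|\mu|\le k+2$ and large $r$, the
function $U=r^{3/2}Z^\mu u_1$ satisfies \eqref{transport} without the last term. Integration
along the incoming ray gives $|(\partial_t+\partial_r)U|\lesssim r^{-2}$. Hence $U$ converges
along outgoing rays at the rate $1/r$, and
$r^{3/2}\partial_\alpha Z^\mu u_1=\hat\omega_\alpha\partial_tU+O(1/r)$. This gives
\eqref{rad1} and the bound for $b_0$.

Let $F=\chi_2Q_2(u_1,u_1',u_1'')-F_{b_0}$. If $r\ge\max(q,3)$, then \eqref{rad1} and
$r^{-3/2}-(p/2)^{-3/2}=O(qp^{-5/2})$ show that $r^{3/2}\|F\|\lesssim p^{-5/2}q^{-11/8}$.
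Otherwise $p\approx q$ and $r^{3/2}\|F\|\lesssim q^{-11/4}$. In both cases
$r^{3/2}\|F\|\lesssim p^{-13/8}q^{-9/8}$, and we apply Lemma \ref{volterra} with $\delta=-1/8$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We take $L=L_0+6$ in Proposition \ref{top}, and fix $N$ so large that this proposition applies
and $N\ge N_0+L_0+15$. In this section $\|\cdot\|$ is the norm of the algebra $H^{N_0+2}(\Sp)$.

Let $\eta(t)$ be smooth, vanish near $(-\infty,t_0]$, and equal $1$ for $t\ge t_0+1$. Then
\begin{equation}\label{split}
\eta u=\epsilon u_1+\epsilon^2v,\qquad u_1=S_\K H,\quad H=\epsilon^{-1}[\Box,\eta]u,\quad
v=\epsilon^{-2}S_\K(\eta Q).
\end{equation}
By \eqref{local}, $H$ is supported in a fixed compact set and is bounded in $C^{N-4}$. Thus
$|u_1|_{N_0+5}\lesssim V$, and Lemma \ref{radiation} applies with $k=N_0+2$, uniformly in $\epsilon$.

We argue by continuity. Fix $M$ so that $|u_1|_{N_0}\le MW/4$ everywhere and
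$|u|_{N_0}\le M\epsilon W/2$ for $t\le t_0+1$. Assume \eqref{boot} on $[t_0,T]$. For the
relevant range of $T$ we shall prove
\begin{equation}\label{goal}
|v|_{N_0}\lesssim W,
\end{equation}
with a constant independent of $\epsilon$ and $T$. For small $\epsilon$, this improves $M$ to
$M/2$ in \eqref{boot}. By \eqref{topbd} and the continuation criterion, the solution then exists
and satisfies \eqref{boot} throughout that range.

\step{Reduction to an integral equation}
By \eqref{topbd}, $|Q|_{N_0+L_0+4}\lesssim\epsilon^2t^{1/24}W^2$. Proposition \ref{exterior} gives
\begin{equation}\label{rough}
|v|_{N_0+4}\lesssim q^{1/12}W,\qquad
|v'|_{N_0+4}+|v-\epsilon^{-2}\chi_1S(\chi_2\eta Q)|_{N_0+4}\lesssim V,
\end{equation}
and $|v|_{N_0}\lesssim V$ for $r\le3$. This proves \eqref{goal} for $r\le3$, and for every
$Z^\mu$ that contains a translation. By Sobolev embedding on $\Sp$, it remains to show that
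$\|v\|\lesssim W$ for $r\ge2$.

Write $\epsilon^{-2}\eta Q=Q_2(u_1,u_1',u_1'')+a\epsilon^2v^2+F_1$. For $t\ge t_0+1$, each
quadratic term in $F_1$ carries a factor $\epsilon$ and contains one of
$u_1,u_1',u_1'',v',v''$. By \eqref{rough} it is therefore $O(\epsilon Vq^{1/12}W)$. The cubic
remainder is $O(\epsilon q^{1/4}W^3)$. The same bounds hold after applying $N_0+2$ vector fields,
so by \eqref{weights}, $|F_1|_{N_0+2}\lesssim\epsilon q^{-1/24}W^2$. For $t\le t_0+1$, $F_1$ has
bounded support and $|F_1|_{N_0+2}\lesssim1$. Lemmas \ref{volterra} and \ref{compact} give
$\|S(\chi_2F_1)\|\lesssim\epsilon W+V$. Combining this with \eqref{rad2} and \eqref{rough}, we obtain
\begin{equation}\label{integral}
\bigl\|v-SF_{b_0}-a\epsilon^2S(\chi_2v^2)\bigr\|\lesssim(\epsilon+q^{-1/8})W,\qquad r\ge2 .
\end{equation}
All norms in \eqref{integral} are of the same order, so no further derivatives will be lost.

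\step{Proof of (i)}
Let $y(q)$ be the supremum of $\|v\|/W$ over $t-r=q$, $r\ge2$, $t\le T$. This is a bounded
function. By \eqref{integral} and Lemma \ref{volterra},
\[
y(q)\le C+C|a|\epsilon^2\int_1^qy(\tq)^2\,\frac{d\tq}{\tq}.
\]
Hence $y\le2C$ provided that $|a|\epsilon^2\log T\le1/(4C^2)$. This proves (i), including the
case $a=0$.

\step{The approximate solution}
Now assume \eqref{family}. By the energy inequality and \eqref{local},
$H\to[\Box,\eta]u_{\rm lin}$ in $L^2$, and so in $C^{N-5}$ by interpolation. The estimates for
$u_1$ and $\rad_1$ are linear in $H$. They therefore pass to the limit $\eta u_{\rm lin}$, whose
radiation field $\rad$ exists and is the limit of $\rad_1$ in the weighted norms of the first
bound in \eqref{rad1}. The terms $\rad\,\partial_q\rad$ and $\partial_q\rad\,\partial_q^2\rad$
integrate to zero in $q$, and $\int\rad\,\partial_q^2\rad=-\int(\partial_q\rad)^2$. Thus
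\begin{equation}\label{mconv}
\Bigl\|\int b_0\,dq-m_0\Bigr\|\to0\quad\text{as }\epsilon\to0 .
\end{equation}

Fix $\tau<\tau_*$ and suppose that $T\le\exp(\tau/\epsilon^2)$. Constants may now depend on $\tau$.
Since $\|\phi^2\|\lesssim\|\phi\|_\infty\|\phi\|$, the norms $\|\phi\|$ and $\|\Lambda\phi\|$ are
bounded on $[0,\tau]$. For $1\le q\le T$ let
\[
\phi_\epsilon=\phi(\epsilon^2\log q,\omega),\qquad
v_*=2^{1/4}(rp)^{-3/4}q^{-1/2}\phi_\epsilon,\qquad
b=b_0+\frac{a\epsilon^2}{2q}\,\phi_\epsilon^2 .
\]
These are chosen so that $F_b=F_{b_0}+a\epsilon^2v_*^2$. By \eqref{reduced}, \eqref{rad2} and
\eqref{mconv},
\begin{equation}\label{bint}
\int_1^qb\,d\tq=\Lambda\phi_\epsilon+O(q^{-1})+o(1),\qquad \int_1^q\|b\|\,d\tq\lesssim1,
\end{equation}
where $o(1)$ tends to zero with $\epsilon$, uniformly in $q$.

Set $h=q^{-1/8}+(q/p)^{1/8}$. We claim that for each $\theta>0$ there is a $C_\theta$ such that,
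for all sufficiently small $\epsilon$,
\begin{equation}\label{approx}
\|SF_b-v_*\|\le(\theta+C_\theta h)W,\qquad r\ge2 .
\end{equation}
Given $\theta'>0$, choose $\sigma>0$ so that $\|q^{1/2}J-2^{-1/2}\Lambda^{-1}\|\le\theta'$ in
Lemma \ref{limit} whenever $q/p,\ \tq/q\le\sigma$. If $q/p>\sigma$, then \eqref{approx} holds
because both terms are $O(W)$. Suppose that $q/p\le\sigma$. We have
$\int_{\sigma q}^q\|b\|\,d\tq\le C_\sigma(q^{-1}+\epsilon^2)$, so \eqref{bint} gives
\[
r^{3/2}q^{1/2}SF_b=2^{-1/2}\phi_\epsilon+O(\theta')+O(C_\sigma q^{-1})+o(1).
\]
On the other hand, $r^{3/2}q^{1/2}v_*=2^{-1/2}\phi_\epsilon+O(q/p)$. Taking $\theta'$ to be a small
multiple of $\theta$ proves the claim.

\step{Proof of (ii)}
By \eqref{integral} and \eqref{approx}, after enlarging $C_\theta$,
\[
\|v-v_*\|\le(\theta+C\epsilon+C_\theta h)W
+|a|\epsilon^2\bigl\|S\bigl(\chi_2v^2-v_*^2\bigr)\bigr\|,\qquad r\ge2 .
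\]
Now let $y(q)$ be the supremum of $(\|v-v_*\|/W-C_\theta h)_+$ over $t-r=q$, $r\ge2$, $t\le T$.
Since $\|v_*\|\lesssim W$ for $r\ge2$, since $h\le2$, and since $h\gtrsim1$ for $r\le3$,
\[
r^{3/2}\|\chi_2v^2-v_*^2\|\le p^{-3/2}q^{-1}\bigl(C(y+y^2)+C_\theta'h\bigr),
\]
with $C$ independent of $\theta$. The two terms of $h$ contribute $O(C'_\theta W)$, by Lemma
\ref{volterra} with $\delta=0$ and $\delta=-1/8$ respectively. So for $\epsilon$ small in terms of
$\theta$,
\[
y(q)\le2\theta+C\epsilon^2\int_1^q(y+y^2)\,\frac{d\tq}{\tq}.
\]
As long as the right side is at most $1$, Gronwall's inequality bounds it by $2\theta e^{2C\tau}$.
For $\theta$ small this bound is less than $1$, and hence it holds for all $q\le T$. We have shown that
\begin{equation}\label{asymptotic}
\|v-v_*\|\le(2e^{2C\tau}\theta+C_\theta h)W,\qquad r\ge2,\quad t\le T .
\end{equation}
Fixing one such $\theta$ gives \eqref{goal}. Thus the solution exists up to time
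$\exp(\tau/\epsilon^2)$ when $\epsilon$ is small, and $\tau<\tau_*$ was arbitrary. \qed

\section{Proof of Theorem \ref{thm2}}

Since $Q$ is affine in $u''$, the hypothesis forces $B^{\alpha\beta}=0$. By scaling, it also gives
$Q_2\ge c_0u^2$. Hence $a\ge c_0$ and $m_0\ge c_0\int\rad^2\,dq$. The bound
$|u_{\rm lin}|_1\lesssim V$, \eqref{rad1} and dominated convergence show that
\begin{equation}\label{norms}
\lim_{t\to\infty}\|u_{\rm lin}'\|_2^2=2\iint(\partial_q\rad)^2\,dq\,d\omega,\qquad
\lim_{t\to\infty}\|u_{\rm lin}\|_2^2=\iint\rad^2\,dq\,d\omega .
\end{equation}
By conservation of energy, $\rad\not\equiv0$. So $m_0\ge0$, and its mean $\bar m_0$ is positive.
The mean of $\phi$ satisfies $\partial_\tau\bar\phi\ge\frac a2\bar\phi^2$. Therefore
$\tau_*\le2/(a\bar m_0)<\infty$, with equality if $m_0$ is constant. By the spectral theorem, the
time average of $\|u_{\rm lin}\|_2^2$ tends to
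$\frac12(\|f_0\|_2^2+\|(-\Delta_{\rm Dir})^{-1/2}g_0\|_2^2)$, which is finite by Hardy's inequality.
As $|\Sp|=2\pi^2$, \eqref{radial} follows from \eqref{norms}.

It remains to prove $\limsup\epsilon^2\log T_\epsilon\le\tau_*$. Since $\phi$ might concentrate as it
blows up, we test it against the family
\[
\Psi_y(\omega)=\frac{1-|y|^2}{|\omega-y|^2},\qquad y\in\R^4,\quad|y|<1 .
\]

\begin{lemma}\label{concentration}
There is a $c_1>0$ with the following property. There are $\tau_1<\tau_*$ arbitrarily close to
$\tau_*$, and corresponding $y$, such that
\[
\int_0^{\tau_1}\int_\Sp\Psi_y\phi^2\,d\omega\,d\tau\ge\frac{c_1}{\tau_*-\tau_1}.
\]
\end{lemma}

\begin{proof}
Both $\Lambda\phi$ and $\phi$ are nonnegative. The Hardy--Littlewood--Sobolev inequality gives
\[
\|\partial_\tau\phi\|_3\lesssim\|\phi\|_3^2,\qquad
\|\partial_\tau\phi\|_{12}\lesssim\|\phi\|_3\|\phi\|_{12},
\]
and H\"older's inequality gives $\|\partial_\tau\phi\|_\infty\lesssim\|\phi\|_{12}^2$. So $\|\phi\|_3$
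is unbounded on $[0,\tau_*)$, and the first inequality then forces
$\|\phi\|_3\gtrsim(\tau_*-\tau)^{-1}$. By Sobolev embedding,
\begin{equation}\label{rate}
\mathcal N(\tau):=\int\phi\,\Lambda\phi\,d\omega\gtrsim(\tau_*-\tau)^{-2}.
\end{equation}

Let $\mathcal B(\tau)=\sup_y\int\Psi_y\Lambda\phi\,d\omega$. We claim that
$\int\phi^3\le48\,\mathcal B\mathcal N$. This is a refined Sobolev inequality as in \cite{GMO}, and we
use the usual level set argument. The generating function of the zonal harmonics gives
\[
\frac1{2\pi^2}\int\frac{\Lambda\phi(\omega)}{|\omega-\rho\omega'|^2}\,d\omega
=(\rho^{\Lambda-1}\phi)(\omega'),\qquad 0\le\rho<1 .
\]
Hence $\rho^{\Lambda-1}\phi\le\mathcal B/(1-\rho)$. For $s>\mathcal B$ take $\rho=1-\mathcal B/s$. Then
$\phi-\rho^{\Lambda-1}\phi>s$ wherever $\phi>2s$. With $\phi_\nu$ denoting the component of $\phi$ in the
eigenspace $\Lambda=\nu$, Chebyshev's inequality gives
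\[
s^2\,|\{\phi>2s\}|\le\sum_\nu\min(1,\nu\mathcal B/s)^2\|\phi_\nu\|_2^2 .
\]
This also holds for $s\le\mathcal B$, where the right side is $\|\phi\|_2^2$. Integrating in $s$ proves
the claim.

Consequently $\mathcal N'=a\int\phi^3\le48a\,\mathcal B\mathcal N$, and \eqref{rate} implies
$\limsup_{\tau\to\tau_*}(\tau_*-\tau)\mathcal B(\tau)>0$. The lemma follows, because
$\Lambda\phi(\tau_1)=m_0+\frac a2\int_0^{\tau_1}\phi^2\,d\tau$ and $\int\Psi_ym_0$ is bounded uniformly in $y$.
\end{proof}

Let $n$ be a large number, to be fixed below in terms of $c_0$ and $c_1$. Take $\tau_1$ and $y$ from
Lemma \ref{concentration}, with $d=(\tau_*-\tau_1)/2$ so small that $nd/\tau_1$ is small. Set
\[
q_0=e^{\tau_1/\epsilon^2},\qquad \lambda_1=e^{(\tau_1+d)/\epsilon^2},\qquad
\lambda_n=e^{(\tau_1+nd)/\epsilon^2}.
\]
Suppose that, for a sequence $\epsilon\to0$, the solution exists up to time
$e^{(\tau_1+(n+1)d)/\epsilon^2}$. We shall reach a contradiction. Since $\tau_1$ can be taken arbitrarily
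close to $\tau_*$, this will prove the theorem. Below, $\epsilon$ is small in terms of all other
parameters. Constants are independent of $y$, $\tau_1$, $n$ and $\epsilon$, except that $C_y$ depends on $y$.

\step{The test function}
Let $\beta=2y/(1+|y|^2)$ and $t_*=t+q_0$, and put
\[
\ell=\frac{t_*-\beta\cdot x}{\sqrt{1-|\beta|^2}},\qquad \varrho=\sqrt{t_*^2-r^2},\qquad
\Phi=\frac1{\ell+\varrho}.
\]
There are Lorentz coordinates $(\ell,x')$ in which $\varrho^2=\ell^2-|x'|^2$. In these coordinates a direct
computation gives, for $r<t_*$,
\[
\Box\Phi=0,\qquad \partial_\ell\Phi=-\Phi/\varrho,\qquad 1/(2\ell)\le\Phi\le1/\ell .
\]
On the support of $u$ we have $t_*/C_y\le\ell\le C_yt_*$ and $\varrho^2\ge q_0\ell/C_y$.

Fix a smooth nonincreasing $\vartheta$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. Let
$\xi(x)=1-\vartheta(2\log r/\log q_0)$, which vanishes for $r\le q_0^{1/4}$ and equals $1$ for
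$r\ge q_0^{1/2}$. With $\vartheta_\lambda=\vartheta(\ell/\lambda)$ and
$\psi_\lambda=\xi^4\vartheta_\lambda^4\Phi$, define
\[
I(\lambda)=\iint u^2\psi_\lambda,\qquad X(\lambda)=\iint_{\ell\ge\lambda/2}u^2\psi_\lambda,\qquad
Y(\lambda)=\int_0^\lambda X(\sigma)\,\frac{d\sigma}\sigma
\]
for $\lambda\le\lambda_n$. The double integrals are over $t\ge t_0$, $x\in\ext$. The use of $Y$ is taken
from \cite{ISW}. By Fubini's theorem and the monotonicity of $\vartheta$,
\begin{equation}\label{YI}
\iint_{\ell\le\lambda/2}u^2\xi^4\Phi\lesssim Y(\lambda)\le I(\lambda).
\end{equation}

\step{Lower bound for $Y$}
Consider the region $e^{1/\epsilon}\le q\le q_0$, $q_0e^{1/\epsilon}\le r\le\lambda_1e^{-1/\epsilon}$. There
$\xi=1$, $t\le\lambda_1$, and $\ell=(1+o(1))r/\Psi_y(\omega)\le\lambda_1/2$. Also $h=o(1)$ and
$\epsilon V=o(\epsilon^2W)$. We apply \eqref{split} and \eqref{asymptotic} with $\tau=\tau_1+d<\tau_*$ and
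$\theta$ arbitrarily small. This gives, uniformly in the region,
\[
u=\epsilon^2r^{-3/2}(2q)^{-1/2}\bigl(\phi(\epsilon^2\log q,\omega)+o(1)\bigr).
\]
The integral of $u^2\Phi$ over the region is therefore at least
\[
\frac d4\int_0^{\tau_1}\int_\Sp\Psi_y\phi^2\,d\omega\,d\tau-o(1)\ge\frac{c_1}8-o(1).
\]
By \eqref{YI}, there is a $c_2>0$, depending only on $c_1$, such that
\begin{equation}\label{lower}
I(\lambda)\ge Y(\lambda)\ge c_2,\qquad \lambda_1\le\lambda\le\lambda_n .
\end{equation}

\step{A differential inequality for $Y$}
Let $\lambda_1\le\lambda\le\lambda_n$. The function $\psi_\lambda$ vanishes near $\K$ and near the support of
the data. The product $u\psi_\lambda$ is supported in $t\le C_y\lambda_n$, which lies within the interval of
existence. Hence $c_0I\le\iint\psi_\lambda\Box u=\iint u\,\Box\psi_\lambda$.

The terms of $\Box\psi_\lambda$ in which $\xi$ is not differentiated are supported in
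$\lambda/2\le\ell\le\lambda$, and are $O(\xi^4\vartheta_\lambda^2\Phi/(\lambda\varrho))$. On the part of the support
of $u$ where $\lambda/2\le\ell\le\lambda$, integration in the coordinates $(\ell,x')$ gives
\[
\iint\frac{\Phi}{\lambda^2\varrho^2}\lesssim\log(C_y\lambda/q_0)\lesssim\log(\lambda/q_0).
\]
By the Schwarz inequality, these terms contribute $O\bigl((X\log(\lambda/q_0))^{1/2}\bigr)$.

The other terms are supported in $q_0^{1/4}\le r\le q_0^{1/2}$. There $\ell\ge t_*/2$, and
$|\nabla(\vartheta_\lambda^4\Phi)|\le C_y\vartheta_\lambda^3\Phi/t_*\le\vartheta_\lambda^3\Phi/r$. So these terms are
$O(\xi^2\vartheta_\lambda^2\Phi/(r^2\log q_0))$. Over this region, with $\ell\le\lambda$,
\[
\iint\frac{\Phi}{r^4(\log q_0)^2}\lesssim\frac{\log(\lambda/q_0)}{\log q_0}\le\frac{nd}{\tau_1}.
\]
Altogether,
\[
c_0I\le C\bigl(X\log(\lambda/q_0)\bigr)^{1/2}+C\,(I\,nd/\tau_1)^{1/2}.
\]
By \eqref{lower}, the last term is at most $c_0I/2$ once $nd/\tau_1$ is small. Since $Y\le I$ and
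$X=\lambda Y'$, we obtain
\[
Y^2\le C\lambda\log(\lambda/q_0)\,Y',\qquad \lambda_1\le\lambda\le\lambda_n .
\]
Integrating this inequality yields
\[
\frac1{c_2}\ge\frac1{Y(\lambda_1)}\ge\frac1C\int_{\lambda_1}^{\lambda_n}\frac{d\lambda}{\lambda\log(\lambda/q_0)}
=\frac{\log n}C .
\]
This is false if $n$ was fixed larger than $e^{C/c_2}$, which completes the proof. \qed

\end{document}
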